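\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{The Strong-Coupling Polaron in Electromagnetic Fields:\\ A Proof by Counting Phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griesemer and Wellig proved that the ground state energy of a Fr\"ohlich polaron in suitably scaled
electromagnetic fields is $\alpha^2$ times the Pekar energy, up to an error $O(\alpha^{9/5})$.
We give a short proof of this theorem in which the classical field is read off from the positions of
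the phonons. It needs no ultraviolet cutoff, no localization of the electron, and no reduction to
finitely many modes. The same argument gives the same order of error for several polarons.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof that the ground state energy $E(A,V,\alpha)$ of a Fr\"ohlich
polaron, in a vector potential $A$ and a scalar potential $V$, is governed by Pekar's functional when
the coupling constant $\alpha$ is large. The result is due to Griesemer and Wellig \cite{GW2013}.
Our contribution is a new proof of its hard half, the lower bound.

Without external fields, Pekar \cite{Pekar1954} bounded the energy from above by means of product states.
Donsker and Varadhan \cite{DV1983} showed by large deviations that his bound is asymptotically exact,
and Lieb and Thomas \cite{LT1997} found an operator proof with error $O(\alpha^{9/5})$. To state the
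result with fields, let $D_A=-i\nabla+A$ and let $E_P(A,V,\alpha)$ be the infimum of
\begin{equation}\label{pekar}
   \EE_\alpha(A,V,\ph)=\|D_A\ph\|^2+\sprod{\ph}{V\ph}-\alpha I(\ph),\qquad
   I(\ph)=\iint\frac{|\ph(x)|^2|\ph(y)|^2}{|x-y|}\,dx\,dy,
\end{equation}
over $\|\ph\|=1$. Put $E_P(A,V)=E_P(A,V,1)$, $A_\alpha(x)=\alpha A(\alpha x)$ and
$V_\alpha(x)=\alpha^2V(\alpha x)$. The main theorem of \cite{GW2013} says that, for large $\alpha$,
\begin{equation}\label{main}
   \alpha^2E_P(A,V)\geq E(A_\alpha,V_\alpha,\alpha)\geq\alpha^2E_P(A,V)-C\alpha^{9/5}.
\end{equation}
We prove \eqref{main} under the same hypotheses, with an explicit $C=C(A,V)$; see Theorem~\ref{limit-thm}.

The proof in \cite{GW2013} follows \cite{LT1997} and has four steps. Large phonon momenta are removed
by the commutator method of Lieb and Yamazaki \cite{LY1958}, the electron is localized in a box, the
remaining momenta are merged into finitely many block modes, and these modes are turned into numbers by
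coherent states. The last step costs one unit of energy per mode, which is why the first three are needed.

We use none of these steps. In position space the coupling function is positive, so for a lower bound
only the modulus of the phonon field matters, and the modulus is the square root of a density. We
therefore divide space into small cubes, \emph{discard one phonon from each occupied cube}, and take the
square root of the remaining phonon density as the classical field. This field is a function of the
phonon positions, so Pekar's variational principle applies to each configuration separately. The energy
of the discarded phonons pays for most of the quantum fluctuations: a cube coupled to the electron with
strength $\lambda$ costs at most $3\min(\lambda,\lambda^2)$, and this is summable over all of space.

Several ingredients are borrowed. Writing an annihilation operator as a shift times the square root of
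an occupation number goes back to Dirac \cite{Dirac1927}. Frank, Lieb, Seiringer and Thomas
\cite{FLST2011} divided the phonon field in position space in order to separate polarons.
Lemma~\ref{lm:hardy} is a position space version of an estimate of Frank and Schlein \cite{FSch2014}.
The completion of the square and the upper bound are Pekar's, and the last step of
Section~\ref{sec:limit} is an explicit form of the concavity argument in \cite{GW2013}. To our knowledge,
the choice of classical field and Lemma~\ref{lm:cube} are new. Much finer asymptotics are known without
external fields, by longer arguments \cite{FSe2021,BS2023}. The Lieb-Thomas method was extended to several
polarons in \cite{AL2012,Wellig2013,AH2016}, where the localization requires a decomposition into
clusters. Section~\ref{sec:several}, which is not needed for \eqref{main}, shows that our proof covers
this case directly.

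\section{The Lower Bound}\label{sec:lower}

As in \cite{GW2013}, the potentials are real, $A\in L^2_{\rm loc}(\R^3;\R^3)$,
$V\in L^1_{\rm loc}(\R^3)$, and for each $\delta>0$ there is a $C_\delta$ with
\begin{equation}\label{V-bound}
   |\sprod{\ph}{V\ph}|\leq\delta\|\nabla\ph\|^2+C_\delta\|\ph\|^2,\qquad \ph\in C_0^\infty(\R^3).
\end{equation}
Let $H_A^1=\{\ph\in L^2(\R^3)\mid D_A\ph\in L^2\}$. The space $C_0^\infty$ is dense in $H^1_A$, and the
diamagnetic inequality $|\nabla|\ph||\leq|D_A\ph|$ holds there \cite[Theorems 7.21, 7.22]{LiebLoss}.
Hence the form of $V$ extends to $H_A^1$ and satisfies \eqref{V-bound} with $D_A$ in place of $\nabla$.
Likewise, Hardy's inequality gives
\begin{equation}\label{hardy}
   \int\frac{|\ph(x)|^2}{|x-y|^2}\,dx\leq4\|D_A\ph\|^2,\qquad \ph\in H_A^1,\ y\in\R^3.
\end{equation}
In particular $I(\ph)\leq2\|D_A\ph\|$ if $\|\ph\|=1$, so $E_P(A,V,\alpha)$ is finite.

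Let $\FF$ be the symmetric Fock space over $L^2(\R^3)$, and let $\FF_0$ consist of the vectors with
finitely many non-zero components, each continuous and compactly supported in momentum space. The energy
$E(A,V,\alpha)$ is the infimum, over the unit vectors of the algebraic tensor product
$\QQ=H_A^1\otimes\FF_0$, of
$$
   H(\psi)=\|D_A\psi\|^2+\sprod{\psi}{V\psi}+N(\psi)+\sqrt\alpha\,W(\psi),
$$
where
$$
   N(\psi)=\int\|a(k)\psi\|^2\,dk,\qquad
   W(\psi)=\frac{2}{\sqrt2\,\pi}\Rea\int\frac{dk}{|k|}\sprod{\psi}{e^{ikx}a(k)\psi}.
$$

We work with the phonons in position space. Write $Y=(y_1,\dots,y_n)$ for a configuration of $|Y|=n$
phonons and $\int dY$ for $\sum_{n\geq0}\int_{\R^{3n}}dy_1\cdots dy_n$. A vector $\psi\in\QQ$ is then a
function $\psi(x,Y)$, symmetric in $Y$, with $\psi(\cdot,Y)\in H_A^1$ for each $Y$. The function
$(\sqrt2\,\pi|k|)^{-1}$ is the Fourier transform of
$$
   v(y)=\pi^{-3/2}|y|^{-2}.
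$$
Therefore $N(\psi)=\iint|Y|\,|\psi(x,Y)|^2\,dx\,dY$ and
\begin{equation}\label{W}
   W(\psi)=2\Rea\iiint\sqrt{|Y|+1}\;\overline{\psi(x,Y)}\,v(x-y)\,\psi(x,Y,y)\,dx\,dY\,dy.
\end{equation}
This integral converges absolutely, because $v\in L^1+L^2$ while $y\mapsto\|\eta(\cdot,y)\|$ belongs to
$L^2\cap L^\infty$ for $\eta\in\FF_0$. Finally $v*v=|x|^{-1}$ \cite[Section 5.10]{LiebLoss}, so that
\begin{equation}\label{coulomb}
   I(\ph)=\big\|v*|\ph|^2\big\|^2.
\end{equation}

\begin{prop}\label{lower-bound}
Let $A$ and $V$ be as above, $\alpha>0$, $0<\eps\leq1/2$ and $\beta=1-\eps$. Then
$$
   E(A,V,\alpha)\geq\beta E_P(A,\beta^{-1}V,\alpha\beta^{-2})-68\,(\alpha/\eps)^{3/2}-\eps.
$$
\end{prop}

The choice $\eps=\alpha^{-1/5}$ gives Proposition~2.1 of \cite{GW2013}, which is also the input for the
results on unscaled fields and on bipolarons in that paper.

For the proof, partition $\R^3$ into cubes $Q$ of side length $\ell$. We first replace $v$ by a
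\emph{step function} lying below it. Set
$$
   u_Q(x)=\inf_{y\in Q}v(x-y),\qquad u(x,y)=u_Q(x)\quad\text{for }y\in Q,
$$
and define $W_u$ by \eqref{W} with $u(x,y)$ in place of $v(x-y)$.

\begin{lemma}\label{lm:hardy}
For all normalized $\psi\in\QQ$,
$$
   |W(\psi)-W_u(\psi)|\leq4\sqrt\ell\,\big(\|D_A\psi\|^2+N(\psi)+1\big).
$$
\end{lemma}

\begin{proof}
Let $w(x,y)=v(x-y)-u(x,y)$, $r=|x-y|$ and $d=\sqrt3\,\ell$. Since each cube has diameter $d$,
$$
   0\leq\pi^{3/2}w(x,y)\leq\frac1{r^2}-\frac1{(r+d)^2}\leq\frac{2d}{r^2(r+d)},
   \qquad\text{so}\qquad
   \int r^2w(x,y)^2\,dy\leq\frac{16d}{\pi^2}\leq4\ell.
$$
By Cauchy-Schwarz, and by \eqref{hardy} in the variable $x$,
\begin{align*}
   |W(\psi)-W_u(\psi)|
   &\leq2\Big(\iiint(|Y|+1)\,|\psi(x,Y)|^2\,r^2w^2\Big)^{1/2}
         \Big(\iiint\frac{|\psi(x,Y,y)|^2}{r^2}\Big)^{1/2}\\
   &\leq8\sqrt\ell\,\big(N(\psi)+1\big)^{1/2}\|D_A\psi\|.
\end{align*}
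Now use $2st\leq s^2+t^2$.
\end{proof}

Next we \emph{count the phonons} in a single cube. Let $N_Q(Y)$ be the number of points of $Y$ in $Q$, and let
$$
   G_Q(Y)=\sqrt{(N_Q(Y)-1)_+}\,,\qquad
   (b_Q\eta)(Y)=\sqrt{|Y|+1}\;\ell^{-3/2}\int_Q\eta(Y,y)\,dy.
$$
We regard $N_Q$ and $G_Q$ as multiplication operators on $\FF$. The annihilation operator $b_Q$ lowers
$N_Q$ by one, and $\|b_Q\eta\|^2\leq\sprod{\eta}{N_Q\eta}$ by Cauchy-Schwarz and the symmetry of $\eta$.

\begin{lemma}\label{lm:cube}
For all $\lambda\geq0$ and $\eta\in\FF_0$,
$$
   \sprod{\eta}{N_Q\eta}+2\lambda\Rea\sprod{\eta}{b_Q\eta}
   \geq\sprod{\eta}{(G_Q^2-2\lambda G_Q)\eta}-3\min(\lambda,\lambda^2)\|\eta\|^2.
$$
\end{lemma}

\begin{proof}
Let $\|\eta\|=1$, let $c_k$ be the norm of the restriction of $\eta$ to $\{N_Q=k\}$, and put
$\gamma_k=\sqrt{(k-1)_+}$ and $p^2=\sum_{k\geq1}c_k^2$. Then
$\sprod{\eta}{N_Q\eta}=\sprod{\eta}{G_Q^2\eta}+p^2$, and
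$$
   |\sprod{\eta}{b_Q\eta}|\leq\sum_{k\geq0}\sqrt{k+1}\,c_kc_{k+1}
   \leq\sum_{k\geq0}(\gamma_k+\sqrt2)\,c_kc_{k+1}\leq\sprod{\eta}{G_Q\eta}+\sqrt2\,p.
$$
The last step uses $2\gamma_kc_kc_{k+1}\leq\gamma_kc_k^2+\gamma_{k+1}c_{k+1}^2$ and Cauchy-Schwarz.
It remains to observe that $p^2-2\sqrt2\,\lambda p$ is at least $-2\lambda^2$ and, since $p\leq1$,
also at least $-2\sqrt2\,\lambda$.
\end{proof}

Summing over the cubes, we arrive at the Pekar functional.

\begin{lemma}\label{lm:sum}
For all $\mu>0$ and all normalized $\psi\in\QQ$,
$$
   \|D_A\psi\|^2+\sprod{\psi}{V\psi}+N(\psi)+\sqrt\mu\,W_u(\psi)\geq E_P(A,V,\mu)-6\,(\mu/\ell)^{3/4}.
$$
\end{lemma}

\begin{proof}
With $\lambda_Q(x)=\sqrt\mu\,\ell^{3/2}u_Q(x)$ and $\psi_x=\psi(x,\cdot)\in\FF_0$,
$$
   N(\psi)+\sqrt\mu\,W_u(\psi)=\int\sum_Q\Big(\sprod{\psi_x}{N_Q\psi_x}
   +2\lambda_Q(x)\Rea\sprod{\psi_x}{b_Q\psi_x}\Big)\,dx.
$$
We apply Lemma~\ref{lm:cube} to each term. To sum the errors, put $t=\sqrt\mu\,(\ell/\pi)^{3/2}$ and note
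that $\lambda_Q(x)\leq t|x-y|^{-2}$ for all $y\in Q$. Hence, for every $x$,
\begin{equation}\label{errors}
   \sum_Q\min\big(\lambda_Q(x),\lambda_Q(x)^2\big)
   \leq\frac1{\ell^3}\int\min\Big(\frac t{|y|^2},\frac{t^2}{|y|^4}\Big)dy
   =\frac{8\pi t^{3/2}}{\ell^3}\leq2\,(\mu/\ell)^{3/4}.
\end{equation}
To sum the main terms, let $g_Y\geq0$ be the function that equals $\ell^{-3/2}G_Q(Y)$ on each cube $Q$.
This is the classical field of the configuration $Y$. We have $\sum_QG_Q(Y)^2=\|g_Y\|^2$ and
$$
   \sum_Q\lambda_Q(x)G_Q(Y)=\sqrt\mu\int u(x,y)g_Y(y)\,dy\leq\sqrt\mu\,(v*g_Y)(x).
$$
It follows that
\begin{equation}\label{classical}
   N(\psi)+\sqrt\mu\,W_u(\psi)\geq
   \iint\Big(\|g_Y\|^2-2\sqrt\mu\,(v*g_Y)(x)\Big)|\psi(x,Y)|^2\,dx\,dY-6\,(\mu/\ell)^{3/4}.
\end{equation}
For fixed $Y$ and normalized $\ph\in H_A^1$, completing the square and using \eqref{coulomb} gives
\begin{equation}\label{square}
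   \int\big(\|g_Y\|^2-2\sqrt\mu\,v*g_Y\big)|\ph|^2\,dx
   =\big\|g_Y-\sqrt\mu\,v*|\ph|^2\big\|^2-\mu I(\ph)\geq-\mu I(\ph).
\end{equation}
After adding $\|D_A\ph\|^2+\sprod{\ph}{V\ph}$, the right side is at least $E_P(A,V,\mu)$. Take
$\ph=\psi(\cdot,Y)/\|\psi(\cdot,Y)\|$ whenever $\psi(\cdot,Y)\neq0$, and integrate against the
probability measure $\|\psi(\cdot,Y)\|^2\,dY$. In view of \eqref{classical}, this proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{lower-bound}}]
Choose $\ell=\eps^2/(16\alpha)$ and $\mu=\alpha\beta^{-2}$. For normalized $\psi\in\QQ$,
Lemma~\ref{lm:hardy} gives
$$
   H(\psi)\geq\beta\Big(\|D_A\psi\|^2+\beta^{-1}\sprod{\psi}{V\psi}+N(\psi)+\sqrt\mu\,W_u(\psi)\Big)-\eps.
$$
Apply Lemma~\ref{lm:sum} with $\beta^{-1}V$ in place of $V$. The resulting error is
$6\beta(\mu/\ell)^{3/4}=48\beta^{-1/2}(\alpha/\eps)^{3/2}$, and $48\beta^{-1/2}\leq48\sqrt2<68$.
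\end{proof}

\section{The Strong Coupling Limit}\label{sec:limit}

We can now prove \eqref{main}.

\begin{theorem}\label{limit-thm}
Let $A\in L^2_{\rm loc}(\R^3;\R^3)$, and let $V\in L^1_{\rm loc}(\R^3)$ be real and satisfy
\eqref{V-bound}. Then for all $\alpha\geq32$,
$$
   \alpha^2E_P(A,V)\geq E(A_\alpha,V_\alpha,\alpha)\geq\alpha^2E_P(A,V)-C\alpha^{9/5},
$$
where $C=2E_P(A,V)-E_P(A,2V,4)+69<\infty$.
\end{theorem}

\begin{proof}
The potentials $A_\alpha$ and $V_\alpha$ again satisfy the hypotheses of Section~\ref{sec:lower}, and the
substitution $\ph(x)\to\alpha^{3/2}\ph(\alpha x)$ shows that
\begin{equation}\label{scaling}
   E_P(A_\alpha,V_\alpha,s\alpha)=\alpha^2E_P(A,V,s),\qquad s>0.
\end{equation}

For the upper bound it is thus enough to show $E(A,V,\alpha)\leq E_P(A,V,\alpha)$ for all admissible
potentials. Let $\ph\in H^1_A$ and $\eta\in\FF_0$ be normalized, and let $f=v*|\ph|^2\in L^2$. By \eqref{W},
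$$
   H(\ph\otimes\eta)=\|D_A\ph\|^2+\sprod{\ph}{V\ph}+N(\eta)+2\sqrt\alpha\Rea\sprod{\eta}{a(f)\eta},
$$
where $a(f)$ annihilates a phonon with wave function $f$. The right side is continuous in $\eta$ in the
form norm of $N$, for which $\FF_0$ is dense. We may therefore insert Pekar's state
$\eta(Y)=e^{-\|g\|^2/2}(|Y|!)^{-1/2}\prod_ig(y_i)$ with $g=-\sqrt\alpha f$. It satisfies
$N(\eta)=\alpha\|f\|^2$ and $a(f)\eta=-\sqrt\alpha\|f\|^2\eta$. By \eqref{coulomb}, its energy is
$\EE_\alpha(A,V,\ph)$.

For the lower bound take $\eps=\alpha^{-1/5}\leq1/2$. Proposition~\ref{lower-bound} and \eqref{scaling} give
\begin{equation}\label{almost}
   E(A_\alpha,V_\alpha,\alpha)\geq\alpha^2\beta E_P(A,\beta^{-1}V,\beta^{-2})-69\,\alpha^{9/5}.
\end{equation}
Since $\beta^{-1}\leq1+2\eps$, we have for every $\ph\in H_A^1$
\begin{align*}
   \beta\,\EE_{\beta^{-2}}(A,\beta^{-1}V,\ph)
   &\geq(1-\eps)\|D_A\ph\|^2+\sprod{\ph}{V\ph}-(1+2\eps)I(\ph)\\
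   &=(1-2\eps)\,\EE_1(A,V,\ph)+\eps\,\EE_4(A,2V,\ph).
\end{align*}
Hence $\beta E_P(A,\beta^{-1}V,\beta^{-2})\geq(1-2\eps)E_P(A,V)+\eps E_P(A,2V,4)$. Inserting this in
\eqref{almost} and using $\alpha^2\eps=\alpha^{9/5}$ completes the proof.
\end{proof}

\section{Several Polarons}\label{sec:several}

Consider $m$ electrons with repulsion constant $U\geq0$, and let $\DD$ be either $C_0^\infty(\R^{3m})$ or
its antisymmetric subspace. The electrons have the Hamiltonian
$$
   h=\sum_{j=1}^m\big(D_{A,x_j}^2+V(x_j)\big)+\sum_{i<j}\frac U{|x_i-x_j|}.
$$
Let $E_m(A,V,U,\alpha)$ be the infimum of $\sprod{\psi}{h\psi}+N(\psi)+\sqrt\alpha\,W(\psi)$ over the unit
vectors of $\DD\otimes\FF_0$, where $v(x-y)$ in \eqref{W} is replaced by $\sum_jv(x_j-y)$. The
Pekar-Tomasevich energy $E_{PT}(A,V,U,\alpha)$ is the infimum of
$\sprod{\ph}{h\ph}-\alpha\|v*\rho_\ph\|^2$ over the unit vectors of $\DD$, where $\rho_\ph$ is the
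one-particle density, $\int\rho_\ph=m$. It is finite, because \eqref{hardy} gives
$\|v*\rho_\ph\|^2\leq2m\sum_j\|D_{A,x_j}\ph\|$.

The next theorem improves, for fixed $m$, on the error $O(\alpha^{42/23})$ of \cite{Wellig2013,AH2016}.
Unlike those papers, we make no attempt to obtain a good dependence on $m$.

\begin{theorem}\label{several-thm}
Let $A$ and $V$ be as in Theorem~\ref{limit-thm} and let $\nu\geq0$. There is a constant $C=C(A,V,\nu,m)$
such that for all $\alpha\geq32$,
$$
   \alpha^2E_{PT}(A,V,\nu,1)\geq E_m(A_\alpha,V_\alpha,\alpha\nu,\alpha)
   \geq\alpha^2E_{PT}(A,V,\nu,1)-C\alpha^{9/5}.
$$
\end{theorem}

\begin{proof}
Replace $u(x,y)$ by $\sum_ju(x_j,y)$. The proof of Lemma~\ref{lm:hardy}, applied in each variable $x_j$,
gives the same bound with the total kinetic energy and an extra factor $m$. In the proof of
Lemma~\ref{lm:sum}, $\lambda_Q(x)$ becomes $\sum_j\lambda_Q(x_j)$. The function
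$F(\lambda)=\min(\lambda,\lambda^2)$ satisfies
$F(\sum_j\lambda_j)\leq F(m\max_j\lambda_j)\leq m^2\sum_jF(\lambda_j)$, so the bound \eqref{errors}
acquires a factor $m^3$. The square is completed as in \eqref{square}, with $\rho_\ph$ in place of
$|\ph|^2$, and each slice $\psi(\cdot,Y)$ belongs to $\DD$. With $\ell=\eps^2/(16m^2\alpha)$ we obtain
$$
   E_m(A,V,U,\alpha)\geq\beta E_{PT}(A,\beta^{-1}V,\beta^{-1}U,\alpha\beta^{-2})
   -68\,m^{9/2}(\alpha/\eps)^{3/2}-\eps.
$$
The proof of Theorem~\ref{limit-thm} now applies, with $f=v*\rho_\ph$ and with the repulsion counted as
part of the potential $V$.
\end{proof}

\end{document}
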